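\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\edim}{e\text{-}dim}
\DeclareMathOperator{\Int}{int}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bN}{\mathbb N}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title{Conditional extension dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study extension problems that are posed on the total space of a map and solved fiber by fiber. In this way we obtain a two-dimensional compactum whose extension dimension is not represented by a countable CW complex, answering a question of Dranishnikov and Dydak. The construction also shows that Olszewski's completion theorem fails for uncountable complexes. For countable complexes we extend Dranishnikov's splitting theorem to maps, which solves a problem of Levin and Lewis.
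\end{abstract}

\maketitle

\section{Introduction}

Throughout, a \emph{compactum} is a compact metrizable space and a \emph{complex} is a nonempty CW complex. For a metrizable space $Z$ and a complex $K$, we write $\edim Z\le K$ if every map from a closed subset of $Z$ to $K$ extends to $Z$. Spheres give the covering dimension and Eilenberg--Mac\,Lane complexes give the cohomological dimensions. For a map $f\colon X\to Y$, we write $\edim f\le K$ if $\edim f^{-1}(y)\le K$ for all $y\in Y$.

Put $K\le L$ if $\edim Z\le K$ implies $\edim Z\le L$ for every compactum $Z$. The equivalence classes of this preorder are the \emph{extension types}. Dranishnikov and Dydak \cite{DD96} showed that for each compactum $Z$ there is a least type $K$ with $\edim Z\le K$, called the \emph{extension dimension} of $Z$. It is represented by a wedge of countable complexes, but the wedge may have uncountably many summands. They asked the following (see also \cite{Ch}).

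\begin{question}\label{q:count}
Is the extension dimension of every compactum represented by a countable complex?
\end{question}

The question matters because two basic tools of the theory assume countability. The first is Olszewski's completion theorem \cite{Ol}: for countable $K$, a separable space with $\edim\le K$ has a completion with $\edim\le K$. Levin and Lewis note that the uncountable case is unknown \cite[Section 5, Remark 3]{LL}. The second is Dranishnikov's splitting theorem \cite{Dr96}: if $K,L$ are countable and a compactum $X$ satisfies $\edim X\le K*L$, then there is a $\sigma$-compact $A\subseteq X$ with $\edim A\le K$ and $\edim(X\setminus A)\le L$. Levin and Lewis asked for a version of this theorem for maps \cite[Problem 5.5]{LL}.

\begin{question}\label{q:split}
Let $f\colon X\to Y$ be a map of compacta with $\dim Y<\infty$, and let $K,L$ be countable complexes with $\edim f\le K*L$. Is there a $\sigma$-compact $A\subseteq X$ with $\edim A\le K$ and $\edim f|_{X\setminus A}\le L$?
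\end{question}

For spheres this goes back to Toru\'nczyk \cite{To}, and Tuncali and Valov \cite{TV} extended that case to $C$-spaces $Y$. The case $L=S^0$ is proved in \cite[Theorem 1.8]{LL}. Over an arbitrary compact base, the results of \cite{St,Le96,LL} lose one dimension or replace $X$ by $X\times[0,1]$.

Our approach to both questions has a parallel in Liang's work on conditional mean dimension \cite{Li}. He measures a map by covers of the total space which are required to be fine only along the fibers. A cover that works on one fiber works over a neighborhood in the base. This makes the fiber dimension semicontinuous \cite[Lemma 5.1]{Li}, and it allows finitely many local solutions to be assembled \cite[proof of Theorem 1.2]{Li}. In Section 2, we set up a similar scheme with extension problems in place of covers.

In Section 3, we use the semicontinuity to answer Question \ref{q:count} negatively.

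\begin{theorem}\label{main1}
There is a two-dimensional compactum $Z$ with the following property. For every countable complex $K$ with $\edim Z\le K$, there are a countable complex $L$ and a two-dimensional compactum $Z'$ such that
$$\edim Z\le L,\qquad \edim Z'\le K,\qquad \edim Z'\not\le L.$$
In particular, the extension dimension of $Z$ is not represented by a countable complex.
\end{theorem}

We find $Z$ as a fiber of a map onto the Cantor set. A countable complex can single out only a $G_\delta$ set of fibers, whereas arbitrary complexes single out exactly the sets of fibers that are invariant under finite changes of coordinates. It follows that there are $2^{\mathfrak c}$ extension types and that the completion theorem fails for uncountable complexes (Corollaries \ref{types} and \ref{completion}).

In Sections 4 and 5, we assemble local solutions to answer Question \ref{q:split} affirmatively. The restriction on the base turns out to be needed in our proof only when both complexes are disconnected.

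\begin{theorem}\label{main2}
Let $f\colon X\to Y$ be a map of compacta and let $K,L$ be countable complexes. Assume that $\dim Y<\infty$, or that at least one of $K,L$ is connected. Then $\edim f\le K*L$ if and only if there is a $\sigma$-compact $A\subseteq X$ with $\edim A\le K$ and $\edim f|_{X\setminus A}\le L$.
\end{theorem}

The main step is to place the local solutions in disjoint thin shells around a generic set of codimension two. The number of shells is arbitrary, so the order of the cover of $Y$ plays no role.

\section{Conditional extension dimension}

In this section, we introduce conditional extension problems and prove their basic properties. We fix a map $f\colon X\to Y$ of compacta. For $B\subseteq X$, $y\in Y$ and $V\subseteq Y$, put $B_y=B\cap f^{-1}(y)$ and $B_V=B\cap f^{-1}(V)$.

\subsection{Extension dimension}

We use the following standard facts, in which all spaces other than complexes are metrizable. See \cite{DD96,DD01} and \cite[Sections 2 and 4]{LL}.

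\begin{enumerate}
\item[(E1)] A map from a closed subset of $Z$ to a complex extends to a neighborhood. Whether it extends to $Z$ depends only on its homotopy class. Thus the relation $\edim Z\le K$ depends only on the homotopy type of $K$.
\item[(E2)] The relation $\edim Z\le K$ passes to subspaces and to countable unions of closed subspaces.
\item[(E3)] If $Z=A\cup B$ is separable, $\edim A\le K$ and $\edim B\le L$, then $\edim Z\le K*L$ \cite{Dy}.
\item[(E4)] If $K$ is countable, every subset of a compactum with $\edim\le K$ lies in a $G_\delta$ subset with $\edim\le K$ \cite{Ol}.
\item[(E5)] If $Z$ is compact and $\edim Z\le K$, then $\edim(Z\times[0,1])\le\Sigma K$.
\end{enumerate}
Recall also that $K*L\simeq\Sigma(K\wedge L)$. Zero-dimensional separable spaces satisfy $\edim\le K$ for every $K$, and one-dimensional compacta do so for every connected $K$.

\subsection{Conditional extension}

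\begin{definition}
A \emph{partial map} from $X$ to $K$ is a map $\varphi\colon C\to K$ with $C\subseteq X$ closed. It \emph{extends over} a closed set $B\subseteq X$ if it extends to $C\cup B$. It \emph{extends over $B$ relative to $Y$} if it extends over $B_y$ for every $y\in Y$.
\end{definition}

No compatibility is required between the extensions over different fibers. The next lemma is the analogue of \cite[Lemma 5.1]{Li}.

\begin{lemma}\label{usc}
Let $\varphi$ be a partial map and let $B\subseteq X$ be closed.
\begin{enumerate}
\item If $\varphi$ extends over $B_y$, then it extends over $B'_V$ for some closed neighborhoods $B'$ of $B$ and $V$ of $y$.
\item If $\varphi$ extends over $B$ relative to $Y$, then it extends relative to $Y$ over a closed neighborhood of $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (E1), $\varphi$ extends over a closed neighborhood of $B_y$. The compact sets $B'_V$ form a downward directed family with intersection $B_y$, so one of them lies in that neighborhood. This proves (1). For (2), cover $Y$ by finitely many of the sets $V$ and intersect the corresponding sets $B'$.
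\end{proof}

\begin{lemma}\label{test}
If $K$ is countable, there are partial maps $\varphi_1,\varphi_2,\dots$ from $X$ to $K$ such that a closed set $Z\subseteq X$ satisfies $\edim Z\le K$ exactly when every $\varphi_j$ extends over $Z$.
\end{lemma}

\begin{proof}
Let $C$ run over the finite unions of closures of members of a countable base of $X$. For each $C$ there are only countably many homotopy classes of maps $C\to K$, since each map lands in a finite subcomplex. List representatives of all these classes. A map from a closed subset of $Z$ to $K$ extends to some such $C$, and hence is homotopic to a restriction of some $\varphi_j$. Now apply (E1).
\end{proof}

We call $(\varphi_j)$ a \emph{test sequence} for $K$.

\begin{proposition}\label{gdelta}
If $K$ is countable, then $\{y\in Y:\edim X_y\le K\}$ is a $G_\delta$ set.
\end{proposition}

\begin{proof}
By Lemma \ref{usc}(1), the set of $y$ such that $\varphi_j$ extends over $X_y$ is open. Intersect these sets over a test sequence.
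\end{proof}

\subsection{Split maps}

In this subsection $K$ and $L$ are countable.

\begin{definition}
A closed set $B\subseteq X$ is a \emph{remainder} of a partial map $\varphi$ if $\varphi$ extends over $\overline{X\setminus B}$. We say that $f$ is \emph{$(K,L)$-split} if, for all partial maps $\varphi$ to $K$ and $\psi$ to $L$, there is a remainder of $\varphi$ over which $\psi$ extends relative to $Y$.
\end{definition}

If $\varphi$ extends over a closed set $A$, then $X\setminus\Int A$ is a remainder. Remainders can be shrunk successively:
\begin{quote}
$(*)$ If $\varphi'$ is an extension of $\varphi$ over $\overline{X\setminus B}$ and $B'$ is a remainder of $\varphi'$, then $B\cap B'$ is a remainder of $\varphi$.
\end{quote}

The hypothesis $\edim f\le K*L$ gives a splitting locally in $Y$. The argument on a single fiber is Dranishnikov's \cite{Dr96}.

\begin{lemma}\label{local}
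Suppose $\edim X_y\le K*L$. Let $\varphi\colon C\to K$ and $\psi\colon D\to L$ be partial maps. Then there are a closed neighborhood $V$ of $y$ and closed sets $A,B\subseteq X$ such that $X_V\subseteq(\Int A)\cup B$, $\varphi$ extends over $A$, and $\psi$ extends over $B$.
\end{lemma}

\begin{proof}
Extend $\varphi$ and $\psi$ to maps from $X$ to the cones $cK$ and $cL$. Together they map $C_y\cup D_y$ into $(K\times cL)\cup(cK\times L)\cong K*L$. Extend this last map to $X_y$, and let $A_0,B_0\subseteq X_y$ be the preimages of $K\times cL$ and $cK\times L$. The first coordinate extends $\varphi$ over $A_0$, and the second extends $\psi$ over $B_0$. By (E1) we may enlarge $A_0,B_0$ to closed neighborhoods $A,B$ in $X$. Their interiors cover $X_V$ for small $V$.
\end{proof}

\begin{lemma}\label{nested}
Let $F$ be the union of closed sets $F_1,\dots,F_m\subseteq X$ such that each $f|_{F_l}$ is $(K,L)$-split. Then every partial map $\varphi$ from $X$ to $K$ has remainders $B^1\supseteq B^2\supseteq\cdots$ such that the restriction of $f$ to $F\cap\bigcap_jB^j$ has $\edim\le L$.
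\end{lemma}

\begin{proof}
Fix $l$ and a partial map $\psi$ to $L$. For any partial map $\varphi'$ to $K$, there is a closed $B'\subseteq F_l$ such that $\varphi'$ extends over $\overline{F_l\setminus B'}$ and $\psi$ extends over $B'$ relative to $Y$. Extend $\varphi'$ over a closed neighborhood $A$ of $\overline{F_l\setminus B'}$. Then $B=X\setminus\Int A$ is a remainder of $\varphi'$ with $B\cap F_l\subseteq B'$.

Using $(*)$, apply this in turn to all pairs $(l,\psi)$ with $\psi$ in a test sequence for $L$. We get decreasing remainders $B^j$ of $\varphi$ such that the fibers of $F_l\cap\bigcap_jB^j$ have $\edim\le L$ for each $l$. Conclude by (E2).
\end{proof}

\begin{proposition}\label{sigma}
If $f$ is $(K,L)$-split, there is a $\sigma$-compact $A\subseteq X$ with $\edim A\le K$ and $\edim f|_{X\setminus A}\le L$.
\end{proposition}

\begin{proof}
Let $(\varphi_i)$ be a test sequence for $K$. Apply Lemma \ref{nested} to $\varphi_i$ with $F=X$, and let $B(i)$ be the intersection of the resulting remainders. Then $\edim f|_{B(i)}\le L$. A compact set disjoint from $B(i)$ misses one of those remainders, so $\varphi_i$ extends over it. Hence every compact set disjoint from $\bigcup_iB(i)$ has $\edim\le K$.

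As in \cite[Section 4]{LL}, we pass to a zero-dimensional base. Let $q\colon\cC\to Y$ be a surjection from the Cantor set, let
$$\widetilde X=\{(c,x)\in\cC\times X:q(c)=f(x)\},$$
and let $r\colon\widetilde X\to X$ be the projection. The fibers of $r^{-1}(B(i))$ over $\cC$ have $\edim\le L$. By Lemma \ref{usc}(1), each partial map to $L$ extends over the parts of $r^{-1}(B(i))$ lying over the members of some finite clopen partition of $\cC$. These parts are disjoint, so $\edim r^{-1}(B(i))\le L$.

By (E2) and (E4), the set $\bigcup_ir^{-1}(B(i))$ lies in a $G_\delta$ set $G\subseteq\widetilde X$ with $\edim G\le L$. Put $A=r(\widetilde X\setminus G)$. This set is $\sigma$-compact and misses every $B(i)$, so $\edim A\le K$. If $q(c)=y$, then $\{c\}\times(X_y\setminus A)\subseteq G$, so $\edim(X_y\setminus A)\le L$.
\end{proof}

\section{Proof of Theorem \ref{main1}}

In this section, we construct a family of two-dimensional compacta over $\cC=\{0,1\}^{\bN}$. They are variants of Pontryagin's surfaces \cite{Po}. Two-dimensional examples of this kind were used to study non-simply connected complexes in \cite{Le02}. Write $y\sim y'$ if $y,y'\in\cC$ differ in only finitely many coordinates. Every $\sim$-class is countable and dense.

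We begin with the fundamental groups of the test complexes. The method is that of Higman, Neumann and Neumann \cite{HNN}.

\begin{lemma}\label{group}
For every set $S$ of primes there is a nontrivial countable group $G_S$ such that:
\begin{enumerate}
\item $G_S$ has no element of prime order $p\notin S$;
\item for each $p\in S$, every element of $G_S$ is a product of four elements whose $p$-th powers are trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
The factors of an amalgamated free product embed in it, and each of its elements of finite order is conjugate into a factor \cite[Chapter IV.2]{LS}. Let $H$ be a countable group satisfying (1), let $g\in H$, and let $p\in S$. The group $H*\langle z\rangle$, with $z$ of infinite order, satisfies (1). In it, $g=(gz)z^{-1}$ is a product of two elements of infinite order.

Given an element $k$ of infinite order, we may amalgamate with $\langle a,b\mid a^p,b^p\rangle$ along $k=ab$. This preserves (1). Doing so for $k=gz$ and then for $k=z^{-1}$, we enlarge $H$ to a group in which $g$ has the form required in (2). Start from $\bZ$ and repeat countably many times, so that every pair $(g,p)$ that appears is eventually treated. The union is the required group.
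\end{proof}

For a prime $p$, define a polyhedron $E_p$ as follows. Take a wedge of four circles $a_1,\dots,a_4$, attach a disc along each $a_i^p$, and attach one end of an annulus along $a_1a_2a_3a_4$. Denote the free end of the annulus by $\partial E_p$. Then:
\begin{quote}
$(**)$ A loop $\partial E_p\to K$ in a connected complex extends to $E_p$ if and only if its class in $\pi_1(K)$ is a product of four elements whose $p$-th powers are trivial.
\end{quote}

Triangulate $E_p$ so that $\partial E_p$ is a hexagon and a full subcomplex, and order the vertices. Identify $\partial E_p$ with the boundary of the barycentric subdivision of the standard triangle. Sending all other vertices to the barycenter gives a simplicial map from $E_p$ to this subdivision. The preimage of the boundary is exactly $\partial E_p$.

Fix pairwise distinct primes $p(n,i)$ for $n\ge1$ and $i\in\{0,1\}$. For $y\in\cC$, let $P_0(y)$ be the standard triangle. To obtain $P_n(y)$ from $P_{n-1}(y)$, bisect every edge and replace every triangle by a copy of $E_{p(n,y_n)}$, using the order of the vertices to identify the boundaries. The maps above give bonding maps $P_n(y)\to P_{n-1}(y)$ that are homeomorphisms over the $1$-skeleton. We regard that $1$-skeleton as a subset of all later stages and of the limit. Put
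$$X_y=\varprojlim P_n(y),$$
with projections $\rho_n\colon X_y\to P_n(y)$. For $n\ge m$, the map $P_n(y)\to P_m(y)$ is linear on simplices. The images of these simplices have diameter at most $(2/3)^{n-m}$ times the mesh of $P_m(y)$.

The complex $P_n(y)$ depends only on $y_1,\dots,y_n$. Let $X$ be the inverse limit of the disjoint unions of these $2^n$ complexes. Then $X$ is a compactum of dimension at most two, and it has a map $f\colon X\to\cC$ with fibers $X_y$.

\begin{lemma}\label{tail}
If $y\sim y'$, then for every complex $K$ we have $\edim X_y\le K$ if and only if $\edim X_{y'}\le K$.
\end{lemma}

\begin{proof}
Suppose $y$ and $y'$ agree beyond the $n$-th coordinate. The complexes $P_n(y)$ and $P_n(y')$ are unions of triangles. The preimages of all these triangles in $X_y$ and $X_{y'}$ are copies of one compactum, obtained from a single triangle by performing the steps $n+1,n+2,\dots$. Now use (E2).
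\end{proof}

For $y\in\cC$, let $K_y$ be a connected countable complex with fundamental group $G_S$, where
$$S=\{p(n,1-y_n):n\ge1\}.$$

\begin{proposition}\label{detect}
For $y,y'\in\cC$, we have $\edim X_{y'}\le K_y$ if and only if $y'\not\sim y$.
\end{proposition}

\begin{proof}
We use the standard fact that a map from an inverse limit of compacta to a complex factors, up to homotopy, through a finite stage.

Suppose $y'\not\sim y$, and write $P_n=P_n(y')$. Let $h\colon D\to K_y$ be a map on a closed subset of $X_{y'}$. For some $m$, it factors up to homotopy through a map on $\rho_m(D)$, and that map extends to a neighborhood in $P_m$. By the estimate on diameters, for every large $n$ there are a subcomplex $D_n\subseteq P_n$ containing $\rho_n(D)$ and a map $h_n\colon D_n\to K_y$ with $h_n\circ\rho_n\simeq h$ on $D$.

Choose such an $n$ with $y'_{n+1}\ne y_{n+1}$, so that $p=p(n+1,y'_{n+1})$ belongs to $S$. Extend $h_n$ over the $1$-skeleton of $P_n$ and pull it back to $P_{n+1}$. The pullback is now undefined only inside the copies of $E_p$ that replace triangles outside $D_n$. It extends over them by $(**)$ and Lemma \ref{group}(2). Composing with $\rho_{n+1}$ gives a map $X_{y'}\to K_y$ whose restriction to $D$ is homotopic to $h$. Thus $\edim X_{y'}\le K_y$.

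For the converse, Lemma \ref{tail} lets us assume $y'=y$. Let $h\colon\partial P_0(y)\to K_y$ be an essential loop, and suppose that it extends to $X_y$. Then it extends to some $P_n(y)$. Take $n$ minimal, so that $n\ge1$. The prime $p(n,y_n)$ is not in $S$. By $(**)$ and Lemma \ref{group}(1), the extension is null-homotopic on the boundary of every triangle of $P_{n-1}(y)$. Hence $h$ extends to $P_{n-1}(y)$, a contradiction.
\end{proof}

Since $K_y$ is connected and $\edim X_y\not\le K_y$, every $X_y$ has dimension exactly two.

\begin{proof}[Proof of Theorem \ref{main1}]
Take $Z=X_y$ for any $y\in\cC$. Let $K$ be countable with $\edim X_y\le K$. The set
$$\{y'\in\cC:\edim X_{y'}\le K\}$$
is a $G_\delta$ by Proposition \ref{gdelta}, and it is dense by Lemma \ref{tail}. By Baire's theorem it is uncountable, so it contains some $y'\not\sim y$. Put $Z'=X_{y'}$ and $L=K_{y'}$. Proposition \ref{detect} gives $\edim Z\le L$ and $\edim Z'\not\le L$.

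Since $\edim Z'\le K$, we have $K\not\le L$. Thus $K$ is not least among the complexes bounding $Z$.
\end{proof}

\begin{remark}
The dimension two is optimal, since a nonempty compactum of dimension $d\le1$ has extension dimension $S^d$. The fundamental group is also essential to the example. For finite-dimensional compacta and simply connected complexes, the relation $\edim Z\le K$ is determined by cohomological dimensions \cite{Dr91}, and hence by the countably many Bockstein groups.
\end{remark}

\begin{corollary}\label{types}
A set $T\subseteq\cC$ has the form $\{y:\edim X_y\le K\}$ for some complex $K$ if and only if it is a union of $\sim$-classes. Consequently there are exactly $2^{\mathfrak c}$ extension types, and at most $\mathfrak c$ of them contain a countable complex.
\end{corollary}

\begin{proof}
Necessity is Lemma \ref{tail}. For sufficiency, take $K=\bigvee_{y\notin T}K_y$. By Proposition \ref{detect}, it is enough to recall that a compactum $Z$ has $\edim$ at most a wedge exactly when it has $\edim$ at most each summand.

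In one direction, the summands are retracts of the wedge. In the other, compactness and induction reduce us to two summands. Let $D_1,D_2$ be their preimages under a partial map with domain $D$. Choose a closed cover $Z=Z_1\cup Z_2$ with $Z_i\cap D=D_i$. Send $Z_1\cap Z_2$ to the base point and extend over each $Z_i$ separately.

There are $2^{\mathfrak c}$ unions of $\sim$-classes, which gives at least $2^{\mathfrak c}$ types. There are $\mathfrak c$ compacta up to homeomorphism, which gives at most $2^{\mathfrak c}$ types. Finally, countable complexes have only $\mathfrak c$ homotopy types.
\end{proof}

\begin{corollary}\label{completion}
There are a complex $K$ and a two-dimensional $\sigma$-compact metrizable space $A$ with $\edim A\le K$ such that $A$ embeds in no completely metrizable space $W$ with $\edim W\le K$.
\end{corollary}

\begin{proof}
Let $T$ be a single $\sim$-class, let $K$ be given by Corollary \ref{types}, and put $A=f^{-1}(T)$. By (E2), $\edim A\le K$. Suppose that $A$ embeds in a completely metrizable space $W$. By Lavrentiev's theorem, some $G_\delta$ set $A'$ with $A\subseteq A'\subseteq X$ also embeds in $W$. The set $f(X\setminus A')$ is $\sigma$-compact and misses the dense set $T$, so it is meager. Hence $X_y\subseteq A'$ for some $y\notin T$, and therefore $\edim W\not\le K$.
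\end{proof}

\section{Folded compacta}

In this section, we show that $\edim f\le K*L$ implies that $f$ is split when the total space is sufficiently crooked. The definition below is a form of Bing's crookedness \cite{Bi}. Sternfeld \cite{St} and Levin \cite{Le96} introduced crookedness into the study of fibers of maps, and Lemma \ref{generic fold} is a version of Levin's theorem that generic functions have hereditarily indecomposable fibers. We give a direct proof.

From now on $f\colon X\to Y$ is again an arbitrary map of compacta, and $K,L$ are countable. A property of maps is \emph{generic} if it holds on a dense $G_\delta$ set in the uniform topology.

\begin{definition}\label{fold}
A compactum $F$ is \emph{folded} if for every $u\in C(F,\bR)$ and every $N$ there are closed covers $F=P_i\cup Z_i\cup Q_i$, $1\le i\le N$, such that:
\begin{enumerate}
\item $Z_1,\dots,Z_N$ are pairwise disjoint, and $P_i\cap Q_i=\emptyset$;
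\item $u\le2$ on $P_i$, and $u\ge-2$ on $Q_i$;
\item $u\le-1$ on $P_i\cap Z_i$, and $u\ge1$ on $Q_i\cap Z_i$.
\end{enumerate}
\end{definition}

By Tietze's theorem, closed subsets of folded compacta are folded.

\begin{lemma}\label{generic fold}
The zero set of a generic $w\in C(X,\bR)$ is folded.
\end{lemma}

\begin{proof}
Fix $u\in C(X,\bR)$ and $N$. Given $v\in C(X,\bR)$ and $\varepsilon>0$, put $\delta=\varepsilon/(2N+1)$ and
\begin{align*}
T_0&=\{u\le-\tfrac53\}\cup\bigcup_{i=1}^N\{v=2i\delta,\ u\le\tfrac43\},\\
T_1&=\{u\ge\tfrac53\}\cup\bigcup_{i=1}^N\{v=(2i-1)\delta,\ u\ge-\tfrac43\}.
\end{align*}
These closed sets are disjoint. Choose $\chi\colon X\to[0,1]$ equal to $0$ on $T_0$ and to $1$ on $T_1$.

Let $\|w-(v-\varepsilon\chi)\|<\delta$ and $F=w^{-1}(0)$. Then $v<\delta$ on $F\cap T_0$, and $v>2N\delta$ on $F\cap T_1$. Let $P_i,Z_i,Q_i$ be the parts of $F$ on which, respectively,
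$$v\le(2i-1)\delta,\qquad (2i-1)\delta\le v\le2i\delta,\qquad v\ge2i\delta.$$
Then $P_i$ misses $T_1$ and $Q_i$ misses $T_0$. Thus (1)--(3) hold, with $5/3$ in place of $2$ and $4/3$ in place of $1$. They therefore hold as stated for every function within $1/3$ of $u$.

Since $v$ and $\varepsilon$ are arbitrary, such covers exist for a dense open set of $w$. Intersect these sets over all $N$ and all $u$ in a countable dense subset of $C(X,\bR)$.
\end{proof}

\begin{proposition}\label{folded split}
Suppose $\edim f\le K*L$. If there is a map $p\colon X\to F$ to a folded compactum with $\edim p\le L$, then $f$ is $(K,L)$-split.
\end{proposition}

\begin{proof}
Fix a partial map $\psi\colon D\to L$. Call a closed set $E\subseteq F$ \emph{good} if every partial map to $K$ has a remainder $B$ such that $\psi$ extends over $B\cap p^{-1}(E)$ relative to $Y$. We must show that $F$ is good. Closed subsets of good sets are good. By Lemma \ref{usc}(1) applied to $p$, every point of $F$ has a good neighborhood, for which we may take $B=X$.

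It suffices to prove the following claim: if $E^-,E^+$ are good and $E\subseteq\Int E^-\cup\Int E^+$ is closed, then $E$ is good. Indeed, the open sets all of whose compact subsets are good are then closed under finite unions.

Choose $u\in C(F,\bR)$ equal to $3$ on $E\setminus\Int E^-$ and to $-3$ on $E\setminus\Int E^+$. We also write $u$ for $u\circ p$. Let $\varphi$ be a partial map to $K$. By $(*)$, it has a remainder $B^0$ such that $\psi$ extends relative to $Y$ over each of the two sets $B^0\cap p^{-1}(E^\pm)$. Replace $\varphi$ by an extension over $\overline{X\setminus B^0}$. Put
$$T=B^0\cap p^{-1}(E),\qquad T^-=T\cap\{u\le2\},\qquad T^+=T\cap\{u\ge-2\}.$$
Then $T^\pm\subseteq B^0\cap p^{-1}(E^\pm)$.

For $y\in Y$, Lemma \ref{usc}(1) gives a closed neighborhood $V$ of $y$ and extensions $\psi^\pm$ of $\psi$ over $T^\pm_V$. Define a partial map to be $\psi$ on $D$, $\psi^-$ on $T_V\cap\{u\le-1\}$, and $\psi^+$ on $T_V\cap\{u\ge1\}$. Apply Lemma \ref{local} to $\varphi$ and this partial map, shrink $V$ accordingly, and pass to a finite cover. We obtain a closed cover $V_1,\dots,V_N$ of $Y$, closed sets $A_i,B_i\subseteq X$, and extensions $\psi_i^-,\psi_i^0,\psi_i^+$ of $\psi$ such that:
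\begin{itemize}
\item $X_{V_i}\subseteq(\Int A_i)\cup B_i$, and $\varphi$ extends over $A_i$;
\item $\psi_i^\pm$ is defined on $T^\pm_{V_i}$, and $\psi_i^0$ is defined on $B_i$;
\item $\psi_i^0=\psi_i^-$ on $T_{V_i}\cap\{u\le-1\}$, and $\psi_i^0=\psi_i^+$ on $T_{V_i}\cap\{u\ge1\}$.
\end{itemize}

Now take $P_i,Z_i,Q_i$ from Definition \ref{fold} for this $u$ and $N$. Choose pairwise disjoint closed neighborhoods $Z_i'$ of the sets $Z_i$, and put
$$A=\bigcup_{i=1}^N\bigl(A_i\cap p^{-1}(Z_i')\bigr),\qquad B=B^0\setminus\Int A.$$
The pieces of $A$ are disjoint, so $\varphi$ extends over $A$. Hence $B$ is a remainder of the original $\varphi$.

Let $y\in V_i$ and $W=B_y\cap p^{-1}(E)\subseteq T_y$. The set $W\cap p^{-1}(Z_i)$ misses $\Int A_i$, so it lies in $B_i$. Define a map on $W$ to be $\psi_i^-$ over $P_i$, $\psi_i^0$ over $Z_i$, and $\psi_i^+$ over $Q_i$. These maps are defined there by Definition \ref{fold}(2), and they agree on the overlaps by (3). Thus $\psi$ extends over $W$, which proves the claim.
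\end{proof}

\begin{proposition}\label{codim two}
Suppose that $\edim f\le K*L$ and that $L$ is connected. Let $I$ be a compact interval. For a generic $w\in C(X,\bR^2)$, the map
$$w^{-1}(0)\times I\to Y,\qquad (x,s)\mapsto f(x),$$
is $(K,L)$-split.
\end{proposition}

\begin{proof}
Put $M=K\wedge L$, so that $\edim f\le S^0*M$. Let $\theta$ be a partial map from $X$ to $M$. By Lemma \ref{usc}(2), the set of $w$ such that $\theta$ extends over $w^{-1}(0)$ relative to $Y$ is open. We show that it is dense.

Let $w=(w_1,w_2)$ and $\varepsilon>0$. After a small change of $w_1$, we may assume that $\Lambda=w_1^{-1}(0)$ is folded. By Proposition \ref{folded split}, with $p$ the identity, $f|_\Lambda$ is $(S^0,M)$-split. The sign of $w_2$ on $\Lambda\cap\{|w_2|\ge\varepsilon\}$ is a partial map to $S^0=\{\pm1\}$. So it has an extension $\sigma$ over $\overline{\Lambda\setminus B}$, where $B\subseteq\Lambda$ is closed and $\theta$ extends over $B$ relative to $Y$.

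On the domain of $\sigma$, the function $\sigma\cdot\max(|w_2|,\varepsilon)$ has no zeros and is within $2\varepsilon$ of $w_2$. Extend it to $w_2'\in C(X,\bR)$ with $\|w_2'-w_2\|\le2\varepsilon$. The zero set of $(w_1,w_2')$ lies in $B$. This proves density.

Let $\theta$ run over a test sequence for $M$, and use Lemma \ref{generic fold}. For generic $w$, the set $F=w^{-1}(0)$ is folded and $\edim f|_F\le M$. By (E5), the map $F\times I\to Y$ has $\edim\le K*L$. The fibers of the projection $F\times I\to F$ are arcs, so they have $\edim\le L$. Apply Proposition \ref{folded split} once more.
\end{proof}

\section{Proof of Theorem \ref{main2}}

In this section, we pass from generic sets of codimension two to the whole space. We may assume that $L$ is a simplicial complex. The first lemma says that maps to a connected complex can be extended away from such sets.

\begin{lemma}\label{off F}
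Let $L$ be connected, let $\psi\colon D\to L$ be a partial map, and let $R\subseteq C(X,\bR^2)$ be a dense $G_\delta$ set. Then there is a finite union $F$ of zero sets of members of $R$ such that $\psi$ extends over every compact subset of $X\setminus F$.
\end{lemma}

\begin{proof}
The image of $\psi$ lies in a finite subcomplex $L_0$. Regard $L_0$ as a subcomplex of the standard simplex $\Delta\subseteq\bR^m$ for some $m\ge3$. Since $L$ is connected, the inclusion of $L_0$ extends to a map $r\colon L_0\cup\Delta^{(1)}\to L$. Extend $\psi$ to a map $H\colon X\to\Delta$.

For distinct indices $a,b,c$, the map $\lambda\mapsto(\lambda_a-\lambda_b,\lambda_b-\lambda_c)$ is a continuous open surjection $C(X,\bR^m)\to C(X,\bR^2)$. So we can choose $\lambda$ with $\|\lambda-H\|_\infty<1/(2m)$ such that all these pairs belong to $R$. Let $F$ be the union of their zero sets.

Let $s(x)$ be the maximum of $1/(2m)$ and the third largest coordinate of $\lambda(x)$. For $x\notin F$, the largest coordinate of $\lambda(x)$ exceeds $s(x)$. Normalizing the vector $\bigl(\max(\lambda_a(x)-s(x),0)\bigr)_a$ therefore gives a map
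$$\mu\colon X\setminus F\to\Delta^{(1)}.$$
If $\mu_a(x)>0$, then $H_a(x)>0$. Hence, for $x\in D\setminus F$, the segment from $\mu(x)$ to $\psi(x)$ lies in $L_0$. So $r\circ\mu$ is homotopic to $\psi$ on $D\setminus F$, and (E1) finishes the proof.
\end{proof}

\begin{proposition}\label{connected}
If $\edim f\le K*L$ and $L$ is connected, then $f$ is $(K,L)$-split.
\end{proposition}

\begin{proof}
Let $\varphi\colon C\to K$ and $\psi\colon D\to L$ be partial maps. By Lemma \ref{local}, there are a closed cover $V_1,\dots,V_N$ of $Y$, closed sets $A_i,B_i\subseteq X$ with $X_{V_i}\subseteq(\Int A_i)\cup B_i$, and extensions
$$\varphi_i\colon C\cup A_i\to K,\qquad \psi_i\colon D\cup B_i\to L.$$
Put $I=[0,N+1]$. Apply Lemma \ref{off F} to each $\psi_i$, with $R$ given by Proposition \ref{codim two}. We obtain a closed set $F=F_1\cup\dots\cup F_m$ such that each map $F_l\times I\to Y$ is $(K,L)$-split and each $\psi_i$ extends over every compact subset of $X\setminus F$.

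We first work in $X\times I$, regarded as a space over $Y$. Define a partial map $\widetilde\varphi$ by
$$\widetilde\varphi(x,s)=\begin{cases}\varphi(x)&\text{if }x\in C,\\ \varphi_i(x)&\text{if }x\in A_i\text{ and }|s-i|\le1/3.\end{cases}$$
Define $\widetilde\psi_i(x,s)=\psi_i(x)$ on $(D\cup B_i)\times I$. Lemma \ref{nested} gives decreasing remainders $B^j$ of $\widetilde\varphi$ such that all $\widetilde\psi_i$ extend relative to $Y$ over $(F\times I)\cap\bigcap_jB^j$. By Lemma \ref{usc}(2), they do so over a closed neighborhood of this set. By compactness, there are a remainder $\widetilde B=B^j$ and a closed neighborhood $E$ of $F$ such that
\begin{equation}\label{collar}
\text{each }\widetilde\psi_i\text{ extends over }\widetilde B\cap(E\times I)\text{ relative to }Y.
\end{equation}

We now return to $X$. Choose $t\colon X\to I$ equal to $0$ on $F$ and to $N+1$ off $\Int E$, and put $\gamma(x)=(x,t(x))$. Let $\widetilde A$ be the union of the domain of $\widetilde\varphi$ and the closure of $(X\times I)\setminus\widetilde B$. Then $\widetilde\varphi$ extends to $\widetilde A$. Composing with $\gamma$ shows that $\varphi$ extends over $A=\gamma^{-1}(\widetilde A)$. Thus $B=X\setminus\Int A$ is a remainder of $\varphi$. Note that $\gamma(B)\subseteq\widetilde B$.

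Let $y\in V_i$. We extend $\psi_i$ over $B_y$ in two parts.
\begin{itemize}
\item The compact set $B_y\cap\{t\ge i\}$ misses $F$, so $\psi_i$ extends over it.
\item The map $\gamma$ sends $B_y\cap\{t\le i\}$ into the fiber of $\widetilde B\cap(E\times I)$ over $y$. So $\psi_i$ extends over this set by \eqref{collar}.
\end{itemize}
The open set $(\Int A_i)\cap\{|t-i|<1/3\}$ is contained in $A$, and hence misses $B$. Therefore $B_y\cap\{t=i\}\subseteq B_i$, and both extensions equal $\psi_i$ on this overlap. Together they extend $\psi$ over $B_y$.
\end{proof}

Before finishing the proof we record a consequence. Levin and Lewis proved it for finite-dimensional $Y$ and asked whether that restriction is needed \cite[Theorem 1.8 and Section 5, Remark 4]{LL}.

\begin{corollary}\label{desuspend}
Let $K$ be a connected countable complex, and let $f\colon X\to Y$ be a map of compacta with $\edim f\le\Sigma K$. Then $\edim(f,g)\le K$ for a generic $g\in C(X,[0,1])$.
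\end{corollary}

\begin{proof}
Apply Propositions \ref{connected} and \ref{sigma} to the pair $(S^0,K)$. They give a $\sigma$-compact set $A$ with $\dim A\le0$ and $\edim f|_{X\setminus A}\le K$. A generic function is injective on a given zero-dimensional compactum, and $A$ is an increasing union of a sequence of such compacta. So a generic $g$ is injective on $A$. Each fiber of $(f,g)$ then consists of at most one point together with a $\sigma$-compact subset of some $X_y\setminus A$. Apply (E2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
If $A$ exists, then $\edim f\le K*L$ by (E2) and (E3). Conversely, suppose that $\edim f\le K*L$. If $L$ is connected, apply Propositions \ref{connected} and \ref{sigma}.

If $L$ is disconnected, then $S^0$ is a retract of $L$, so $\edim f\le\Sigma K$. We use two implications from \cite[Theorem 1.8]{LL}, for a map $f\colon X\to Y$ of compacta.
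\begin{enumerate}
\item[(a)] If $\dim Y<\infty$, $K$ is countable and $\edim f\le\Sigma K$, then $\edim(f,g)\le K$ for a generic $g\in C(X,[0,1])$.
\item[(b)] For arbitrary $Y$, if $\edim(f,g)\le K$ for a generic $g\in C(X,[0,1])$, then there is a $\sigma$-compact $A\subseteq X$ with $\edim A\le K$ such that the fibers of $f|_{X\setminus A}$ have dimension at most zero.
\end{enumerate}
The hypothesis of (b) holds by (a) when $\dim Y<\infty$, and by Corollary \ref{desuspend} when $K$ is connected. Since zero-dimensional separable spaces have $\edim\le L$, the set $A$ given by (b) is as required.
\end{proof}

\begin{remark}
Suppose that $f$ is a factor map between actions of a countable group, as in \cite{Li}. By (E2), we may replace $A$ by the union of its translates, so the set in Theorem \ref{main2} can be chosen invariant.
\end{remark}

The proof of Theorem \ref{main2} relies on the completion theorem, which by Corollary \ref{completion} is not available for uncountable complexes. We leave the following open.

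\begin{question}
Does Theorem \ref{main2} hold for uncountable complexes, at least when $Y$ is a point?
\end{question}

\end{document}
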